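\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,dx}
\newcommand{\J}{\mathcal J}
\numberwithin{equation}{section}

\title[Steady ideal-gas flow through an interval]
{Uniqueness and multiplicity for steady ideal-gas flow through an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76N10, 34B15; Secondary 35B35, 35Q30, 76N06}
\keywords{Compressible Navier--Stokes equations, ideal gas, shock tube,
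inflow--outflow problem, uniqueness, Hardy inequality, Evans function}

\begin{document}
\begin{abstract}
Barker, Melinand, and Zumbrun proved that the one-dimensional Navier--Stokes
equations of a heat-conducting ideal gas have a steady solution for all inflow
and outflow data. They found numerical evidence of uniqueness and left it open.
We show that the answer depends on the ratio $\nu$ of heat conduction to
viscosity. If $\nu$ is at least the adiabatic index $\gamma$, as it is for air
under Stokes' hypothesis, then uniqueness holds for all data. For data that do
not accelerate the gas, it holds when $\nu\ge\min\{2(\gamma-1),2\gamma/3\}$. If
$\nu<\min\{2(\gamma-1),1\}$, an open set of such data has at least three steady
solutions, one of them spectrally unstable. For $1<\gamma\le3/2$ the exact
threshold in this class of data is therefore $\nu=2(\gamma-1)$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

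\subsection{Steady flow between an inlet and an outlet}
A viscous gas enters a tube at a given density, velocity, and temperature, and
leaves it at a given velocity and temperature. This is the steady shock tube
problem, the simplest model of compressible flow driven through a bounded
region. Its solutions contain boundary layers and interior shock layers, and
they may be far from constant. A basic question is whether the boundary data
determine the flow.

In several dimensions, the theory of strong steady solutions with inflow is
largely perturbative; see Kweon and Kellogg \cite{KK} and Piasecki and Pokorn\'y
\cite{PP}. In one dimension large data are accessible. For isentropic flow,
Melinand and Zumbrun \cite{MZ} proved existence and uniqueness for all data. The
steady equation is scalar in that case and depends monotonically on its one
constant of integration.

\subsection{From uniqueness to a sign condition}
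With heat conduction there are two equations and two constants of integration,
the fluxes of momentum and energy. Barker, Melinand, and Zumbrun \cite{BMZ}
studied the map from these constants to the outflow state. For the polytropic
ideal gas they proved by degree theory that all positive data admit a steady
solution. They related uniqueness to the sign of the Jacobian of the map, and the
Jacobian to the value of an Evans function at the origin. Their numerical
experiments indicated uniqueness and stability for ideal gases. They also
exhibited an artificial equation of state, with a convex entropy, for which
uniqueness fails. Thermodynamic structure alone therefore cannot decide the
question. For the ideal gas with large data we know of no earlier proof of
uniqueness and no earlier counterexample.

\subsection{The strong-shock estimate}
Our method has a parallel in a different problem. Humpherys \cite{Hum} recently proved
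spectral stability of strong ideal-gas shock layers on the whole line, by
analyzing the limiting profile of \cite{HLZ}, which has zero upstream
temperature. The key step there is to add a profile-dependent multiple of the
momentum equation to the thermal equation, so that a coupling which obstructs the
estimate cancels exactly. The remaining terms are estimated with weights built
from the total stress of the profile. No formula for the profile is required.
Boundary-value problems on an interval are not considered in \cite{Hum}.

\subsection{Contribution of this paper}
We apply such weights, and a similar change of variable, to the difference of two steady solutions. The
multiple of the momentum equation differs from the one in \cite{Hum}, because the
coupling to be removed is different. When heat conduction is large, we remove the
total stress from the thermal equation. The new unknown is then a linearization
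of the combination of thermal and kinetic energy used by Becker \cite{Becker}, and
uniqueness follows from a count of sign changes. For smaller heat conduction, we
choose the multiple so that the only remaining coupling in the thermal equation is
proportional to the total stress. A Hardy inequality weighted by that stress
controls it.

For $\gamma\le3/2$ the resulting condition cannot be improved. When it fails, we
follow the limiting profile to its downstream state and leave that state through a
cold outflow layer. The Jacobian is negative along such flows, and this gives both
multiplicity and instability. No step uses numerical computation.

\subsection{Equations and normalization}
On $0<x<\ell$ consider
\begin{equation}\label{eq:pde}
\begin{aligned}
 \rho_t+(\rho u)_x&=0,\\
 \rho(u_t+uu_x)+p_x&=\alpha u_{xx},\\
 \rho(e_t+ue_x)+pu_x&=\alpha u_x^2+(\kappa/c_v)e_{xx},
 \qquad p=\Gamma\rho e .
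\end{aligned}
\end{equation}
Here $\rho$, $u$, and $e$ are density, velocity, and specific internal energy, and
$\Gamma=\gamma-1>0$. The longitudinal viscosity $\alpha$, the heat conductivity
$\kappa$, and the specific heat $c_v$ are positive constants. We prescribe positive
values
\begin{equation}\label{eq:bc}
 (\rho,u,e)(0)=(\rho_0,u_0,e_0),\qquad (u,e)(\ell)=(u_1,e_1).
\end{equation}
The data are called \emph{decelerating} if $u_1\le u_0$. This class contains the
endstates of every shock.

Multiply $x$ and $t$ by $\rho_0u_0/\alpha$ and divide $\rho$ by $\rho_0u_0$. Then
the mass flux at the inlet and the viscosity both equal one, while $\kappa/c_v$ and
$\ell$ are replaced by
\[
 \nu=\frac{\kappa}{c_v\alpha},\qquad L=\frac{\rho_0u_0\ell}{\alpha}.
\]
Every $L>0$ is obtained by a choice of $\rho_0$. A steady solution has $\rho=1/u$.
Integrating the balances of momentum and total energy gives
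\begin{equation}\label{eq:steady}
 u'=p-\sigma,\qquad \nu e'=e+bu-\frac{u^2}2-H,
 \qquad p=\frac{\Gamma e}u,\quad \sigma=b-u,
\end{equation}
where the constants $b$ and $H$ are the fluxes of momentum and energy. The
function $\sigma=p-u'$ is the total stress. By a \emph{steady solution} we mean a
solution of \eqref{eq:steady}, for some $(b,H)$, with $u>0$ and $e>0$ on $[0,L]$
and with the prescribed values of $(u,e)$ at both ends.

\subsection{The spectral problem}
Linearizing about a steady solution, with perturbations $(r,U,E)$ of $(\rho,u,e)$,
gives
\begin{equation}\label{eq:ev}
\begin{aligned}
 \lambda r+(ur+\rho U)'&=0,\\
 \lambda\rho U+U'+u'(ur+\rho U)+\Gamma(er+\rho E)'&=U'',\\
 \lambda\rho E+E'+e'(ur+\rho U)+pU'+\Gamma u'(er+\rho E)&=\nu E''+2u'U'.
\end{aligned}
\end{equation}
A number $\lambda$ is an eigenvalue if \eqref{eq:ev} has a nonzero solution with
$r=U=E=0$ at $x=0$ and $U=E=0$ at $x=L$.

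\subsection{Main results}
Put
\begin{equation}\label{eq:nustar}
 \nu_*(\gamma)=\min\Bigl\{2(\gamma-1),\frac{2\gamma}3\Bigr\}.
\end{equation}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\gamma>1$ and $L>0$.
\begin{enumerate}
\item[(a)] If $\nu\ge\gamma$, then all data admit at most one steady solution.
\item[(b)] If $\nu\ge\nu_*(\gamma)$, then all data admit at most one steady
solution with $\sigma>0$ on $[0,L]$. In particular, decelerating data admit at most
one steady solution.
\end{enumerate}
Zero is not an eigenvalue for any of these solutions.
\end{theorem}

\begin{theorem}[Multiplicity and instability]\label{thm:multi}
Let $\gamma>1$ and $0<\nu<\min\{2(\gamma-1),1\}$. There is a nonempty open set of
$(L,u_0,e_0,u_1,e_1)$, with $u_1<u_0$, for which there are at least three steady
solutions. At least one of them has a positive real eigenvalue.
\end{theorem}

Existence is known for all data from \cite{BMZ}, and Lemma~\ref{lem:degree} below
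recovers it for decelerating data. Since $\nu_*(\gamma)=2(\gamma-1)\le1$ when
$\gamma\le3/2$, the two theorems meet in that range.

\begin{corollary}[The exact threshold]\label{cor:sharp}
Let $1<\gamma\le3/2$. All decelerating data, on intervals of every length, admit
exactly one steady solution if and only if $\nu\ge2(\gamma-1)$.
\end{corollary}

\subsection{Discussion of the results and method}
Let $\mu$ and $\mu_b$ be the shear and bulk viscosities, so that
$\alpha=4\mu/3+\mu_b$, and let $\operatorname{Pr}=\gamma c_v\mu/\kappa$. Under
Stokes' hypothesis $\mu_b=0$, one has $\nu=3\gamma/(4\operatorname{Pr})$. Part (a)
of Theorem~\ref{thm:unique} then applies when $\operatorname{Pr}\le3/4$. This
includes monatomic gases ($\operatorname{Pr}=2/3$) and air
($\operatorname{Pr}\approx0.71$). Part (b) applies whenever
$\operatorname{Pr}\le9/8$, which includes every gas tabulated in
\cite[Appendix C]{Hum}. Bulk viscosity lowers $\nu$. For $\gamma=7/5$ the threshold
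is $\nu=4/5$, and at $\operatorname{Pr}=0.71$ it is crossed when $\mu_b/\mu$ is
about $1.13$. These statements concern the constant-coefficient model
\eqref{eq:pde}.

The number $2(\gamma-1)$ arises in two unrelated ways. In
Section~\ref{sec:coercivity} the factor two is the constant in a Hardy inequality.
In Section~\ref{sec:reversal} the condition $\nu<2(\gamma-1)$ forces an outflow
layer to reach zero temperature while its velocity is still positive.

The closest earlier instability result for an ideal gas that we know of is that of
Serre and Zumbrun \cite{SZ}. They found unstable inflow boundary layers on a
half-line for $\gamma>2$ and suitable transport coefficients.
Theorem~\ref{thm:multi} applies to every $\gamma>1$. Our passage from a negative
Jacobian to multiplicity and instability uses degree theory and a stability index,
as in \cite{BMZ,GZ,SZ}. We include the proofs.

Three questions are not settled here. For $\gamma>3/2$ and decelerating data, the
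range $1\le\nu<2\gamma/3$ lies between the two theorems. For $u_1>u_0$ and
$\nu_*\le\nu<\gamma$, we obtain uniqueness only among solutions of positive total
stress. Finally, we do not prove that the unique solutions are stable.

\subsection{Organization of the paper}
Section~\ref{sec:profiles} collects properties of steady solutions, and
Section~\ref{sec:linear} reduces uniqueness to a linear problem.
Sections~\ref{sec:thermal} and~\ref{sec:pairing} introduce the new thermal variable
and express the sign of the Jacobian by one integral. Section~\ref{sec:coercivity}
estimates that integral and proves Theorem~\ref{thm:unique}.
Section~\ref{sec:reversal} constructs a flow for which it is negative, and
Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}.

\section{The steady profiles}\label{sec:profiles}
The first equation in \eqref{eq:steady} can be written as
\begin{equation}\label{eq:stress}
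 \sigma'=\sigma-p<\sigma .
\end{equation}
Apart from the signs of $u$ and $\sigma$, this is the only property of the profile
that the Hardy estimate will use.

\begin{lemma}[Sign of the total stress]\label{lem:stress}
A steady solution with $u_1\le u_0$ has $\sigma>0$ on $[0,L]$.
\end{lemma}
\begin{proof}
By \eqref{eq:stress}, the function $\sigma\exp(-x)$ is decreasing. If $\sigma\le0$
somewhere, then $\sigma(L)\le0$. Hence $\sigma(0)=b-u_0\le b-u_1\le0$, and so
$\sigma\le0$ on $[0,L]$. But then $u'=p-\sigma>0$, which contradicts $u_1\le u_0$.
\end{proof}

\begin{lemma}[Turning points]\label{lem:turning}
Along a nonconstant solution of \eqref{eq:steady} with $u,\sigma>0$, the product
$u'e'$ has at most one zero, and its derivative is positive there. In particular,
one of $u'$ and $e'$ never vanishes, and the other can vanish only once, with a
change of sign.
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:steady} gives
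\begin{equation}\label{eq:tangent}
 u''=\Bigl(1-\frac pu\Bigr)u'+\frac\Gamma ue',\qquad \nu e''=e'+\sigma u'.
\end{equation}
The vector $(u',e')$ never vanishes. At a zero of $u'e'$ we therefore have
$(u'e')'=\Gamma(e')^2/u+\sigma(u')^2/\nu>0$.
\end{proof}

Fix $L$, $u_0$, and $e_0$. Let $\mathcal O\subset\R^2$ be the open set of $(b,H)$
for which the solution of \eqref{eq:steady} starting at $(u_0,e_0)$ exists and has
$u,e>0$ on $[0,L]$. Define the smooth map
\[
 \Phi:\mathcal O\to(0,\infty)^2,\qquad \Phi(b,H)=(u,e)(L).
\]
The next lemma is needed only to count solutions in Section~\ref{sec:multi}. Bounds
of this kind also underlie the existence proof in \cite{BMZ}.

\begin{lemma}[Compactness]\label{lem:compact}
If $\mathcal C\subset(0,u_0]\times(0,\infty)$ is compact, then so is
$\Phi^{-1}(\mathcal C)$.
\end{lemma}
\begin{proof}
Consider a steady solution with $(u_1,e_1)\in\mathcal C$. Constants below are
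independent of the solution. By Lemma~\ref{lem:stress}, $0<u<b$. Put
$N=1+\max|bu-u^2/2|$. Multiplying the second equation in \eqref{eq:steady} by
$\exp(-x/\nu)$ and integrating over $[0,L]$ gives $|H|\le CN$. The same equation
then gives $|e|+|e'|\le CN$.

We claim that $b$ is bounded. If $u'\ge0$ at one of the endpoints, then
$b=u+p-u'\le u+p$ there, and the claim follows. Otherwise $u'<0$ on $[0,L]$ by
Lemma~\ref{lem:turning}. Then $u_1\le u\le u_0$ and $N\le C(1+b)$, so
\[
 u'(x)\le u_0+\frac\Gamma{u_1}\bigl(e_1+C(1+b)(L-x)\bigr)-b .
\]
For a fixed small $\eta>0$ and all large $b$, the right side is at most $-b/2$ on
$[L-\eta,L]$. Thus $\eta b/2\le u_0$, which proves the claim. It follows that $u$,
$N$, $H$, and $e$ are bounded.

For a nonconstant solution, an interior minimum of $e$ would have $e'=0$ and, by
\eqref{eq:tangent}, $u'>0$. Lemma~\ref{lem:turning} would then give $u'>0$
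everywhere, which is impossible. Hence $e\ge\min\{e_0,e_1\}$. At an interior
minimum of $u$ we have $\Gamma e=u\sigma\le ub$, so $u$ is bounded away from zero as
well. The orbits thus stay in a compact part of the positive quadrant, and
continuous dependence on $(b,H)$ completes the proof.
\end{proof}

\section{The linearized steady problem}\label{sec:linear}
\begin{definition}[Background]\label{def:background}
A \emph{background} is a triple $(u,\sigma,p)$ of smooth functions on $[0,L]$ such
that $u>0$, $p>0$, the sum $b=u+\sigma$ is constant, and \eqref{eq:stress} holds.
It is \emph{admissible} if $\nu\ge\gamma$ or if $\sigma>0$ on $[0,L]$.
\end{definition}

Every steady solution is a background. The defining conditions are convex, so the
average of two steady solutions is also a background. For a background and
constants $\beta,\eps$, consider
\begin{equation}\label{eq:linear}
 U'=\Bigl(1-\frac pu\Bigr)U+\frac\Gamma uE-\beta,\qquad
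 \nu E'=E+\sigma U+u\beta-\eps .
\end{equation}
Let $T$ be the linear map that sends $(\beta,\eps)$ to $(U,E)(L)$, where
$U(0)=E(0)=0$. If the background is a steady solution, then \eqref{eq:linear} is
the variation of \eqref{eq:steady} under a change $(\beta,\eps)$ of $(b,H)$. In
that case $T=D\Phi(b,H)$.

The same linear system describes finite differences exactly.

\begin{lemma}[The difference of two solutions]\label{lem:difference}
Given two solutions of \eqref{eq:steady}, let $U,E,\beta,\eps$ be the differences of
their values of $u,e,b,H$. Then \eqref{eq:linear} holds with the average of the two
solutions as background.
\end{lemma}
\begin{proof}
Write $[f]$ for the difference and $\bar f$ for the average, so that
$[fg]=\bar f[g]+\bar g[f]$. From $\Gamma e=pu$ we get
$[p]=(\Gamma E-\bar pU)/\bar u$. Since $U'=[p]-\beta+U$, the first equation
follows. The second follows from $[bu-u^2/2]=\bar u\beta+(\bar b-\bar u)U$.
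\end{proof}

It is therefore enough to show that $T$ is invertible for the relevant
backgrounds.

\section{Cancellation of the thermal coupling}\label{sec:thermal}
Put
\[
 \varrho=\frac\sigma u,\qquad W=uU .
\]
Since $u'=p-\sigma$, the pressure drops out of the equation for $W$, and
\eqref{eq:linear} becomes
\begin{equation}\label{eq:WE}
 W'=(1-\varrho)W+\Gamma E-u\beta,\qquad \nu E'=E+\varrho W+u\beta-\eps .
\end{equation}
The momentum flux $\beta$ forces the two equations in opposite directions. This is
the obstacle to a comparison argument. In a step resembling that of \cite{Hum}, we add a
multiple of the momentum equation to the thermal equation. For a constant
$\theta\in[0,1]$, set
\begin{equation}\label{eq:h}
 h=\nu E+(1-\theta)uU,\qquad \tilde\eps=\eps-\theta b\beta .
\end{equation}
Substituting $\nu E=h-(1-\theta)W$ and $u=b-\sigma$ in \eqref{eq:WE} gives
\begin{equation}\label{eq:Wh}
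 W'=(d_2-\varrho)W+ah-u\beta,\qquad
 h'=d_1h+mW-\theta\sigma\beta-\tilde\eps,
\end{equation}
where
\[
 a=\frac\Gamma\nu,\qquad d_1=\frac{1+(1-\theta)\Gamma}\nu,\qquad
 d_2=1-\frac{(1-\theta)\Gamma}\nu,\qquad m=(1-\theta)(1-d_1)+\theta\varrho .
\]
From now on we take
\begin{equation}\label{eq:theta}
 \theta=\begin{cases}
 1,&\nu\le1,\\
 (\gamma-\nu)/\Gamma,&1\le\nu\le\gamma,\\
 0,&\nu\ge\gamma .
 \end{cases}
\end{equation}
For $\nu\ge\gamma$, the stress is absent from the second equation in
\eqref{eq:Wh}, and $m=1-\gamma/\nu\ge0$. For $\nu\le\gamma$, either $\theta=1$ or
$d_1=1$. The constant part of $m$ then cancels, and
\begin{equation}\label{eq:rates}
 m=\theta\varrho,\qquad d_2\le1\le d_1\qquad(\nu\le\gamma).
\end{equation}
In particular, $m\ge0$ for every admissible background.

\section{The pairing identity}\label{sec:pairing}
The adjoint of the homogeneous part of \eqref{eq:Wh} is
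\begin{equation}\label{eq:adjoint}
 \psi'=(\varrho-d_2)\psi-m\chi,\qquad \chi'=-a\psi-d_1\chi .
\end{equation}
Solutions of \eqref{eq:Wh} and \eqref{eq:adjoint} satisfy
\begin{equation}\label{eq:pairing}
 (W\psi+h\chi)'=-\beta(u\psi+\theta\sigma\chi)-\tilde\eps\chi .
\end{equation}

We use a standard fact about a planar system $y'=M(x)y$ whose off-diagonal entries
are nonnegative. Nonnegative solutions stay nonnegative as $x$ increases, and a
positive component stays positive. If $M_{21}>0$ and $y_1>0$ initially, then $y_2$
becomes positive at once.

\begin{lemma}[Sign pattern of the adjoint]\label{lem:signs}
For an admissible background, \eqref{eq:adjoint} has a solution, unique up to a
positive factor, such that $\int_0^L\chi\dd=0$ and $\psi>0$ on $[0,L]$. There is a
point $x_*\in(0,L)$ with $\chi>0$ on $[0,x_*)$ and $\chi<0$ on $(x_*,L]$. The
solution $(\psi_2,\chi_2)$ equal to $(0,1)$ at $x_*$ has $\chi_2>0$ on $[0,L]$.
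\end{lemma}
\begin{proof}
The solution space has dimension two, so some nonzero solution has
$\int\chi\dd=0$. Its component $\chi$ vanishes at an interior point $x_*$, and we
choose the sign so that $\psi(x_*)>0$. Since $a>0$ and $m\ge0$, the system for
$(\psi,-\chi)$ has nonnegative off-diagonal entries. So does the system for
$(\psi,\chi)$ in the variable $-x$. This gives the signs of $\psi$ and $\chi$ on
both sides of $x_*$. The same reasoning, applied to $(-\psi_2,\chi_2)$ on the right
and to $(\psi_2,\chi_2)$ on the left, gives $\chi_2>0$. In particular the
condition $\int\chi\dd=0$ defines a one-dimensional space of solutions.
\end{proof}

With this solution, define
\begin{equation}\label{eq:J}
 \J=\int_0^L(u\psi+\theta\sigma\chi)\dd .
\end{equation}

\begin{proposition}[The sign of the Jacobian]\label{prop:sign}
For an admissible background, $\det T$ is a positive multiple of $\J$.
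\end{proposition}
\begin{proof}
Integrating \eqref{eq:pairing} for the two solutions of Lemma~\ref{lem:signs} gives
\[
 \begin{pmatrix}\psi&\chi\\ \psi_2&\chi_2\end{pmatrix}
 \binom Wh\bigg|_{x=L}
 =-\begin{pmatrix}\J&0\\ *&\int_0^L\chi_2\dd\end{pmatrix}
 \binom\beta{\tilde\eps}.
\]
The Wronskian on the left is positive at $x_*$, hence at $L$. The maps
$(U,E)\mapsto(W,h)$ and $(\beta,\eps)\mapsto(\beta,\tilde\eps)$ have determinants
$\nu u$ and $1$. Since $\int\chi_2\dd>0$, the result follows.
\end{proof}

\section{Coercivity}\label{sec:coercivity}
The only negative contribution to \eqref{eq:J} is $\theta\sigma\chi$ on $(x_*,L]$.
It is controlled by the following variant of Hardy's inequality \cite{HLP}.

\begin{lemma}[Hardy inequality with the total stress]\label{lem:hardy}
Let $\nu\le\gamma$, let the background have $\sigma>0$, and put $g=-\chi$. Then
\[
 \int_{x_*}^L\sigma g\dd\le\frac{2\Gamma}\nu\int_{x_*}^Lu\psi\dd .
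\]
\end{lemma}
\begin{proof}
On $(x_*,L]$ both $\psi$ and $g$ are positive. By \eqref{eq:adjoint} and
\eqref{eq:rates},
\[
 g'=a\psi-d_1g,\qquad \psi'=(\varrho-d_2)\psi+\theta\varrho g .
\]
Consequently
\[
 \Bigl(\frac{\sigma g^2}\psi\Bigr)'
 =2a\sigma g+\bigl(\sigma'+(d_2-2d_1)\sigma\bigr)\frac{g^2}\psi
 -\frac{\sigma^2g^2}{u\psi}-\frac{\theta\sigma^2g^3}{u\psi^2}.
\]
The second term on the right is nonpositive, because $\sigma'<\sigma$ and
$d_2-2d_1\le-1$. The last term is also nonpositive. The function
$\sigma g^2/\psi$ vanishes at $x_*$ and is positive at $L$. Integration gives
\[
 \int_{x_*}^L\frac{\sigma^2g^2}{u\psi}\dd\le2a\int_{x_*}^L\sigma g\dd .
\]
By the Cauchy--Schwarz inequality,
\[
 \Bigl(\int_{x_*}^L\sigma g\dd\Bigr)^2
 \le\int_{x_*}^L\frac{\sigma^2g^2}{u\psi}\dd\int_{x_*}^Lu\psi\dd
 \le2a\int_{x_*}^L\sigma g\dd\int_{x_*}^Lu\psi\dd .
\]
Dividing by $\int_{x_*}^L\sigma g\dd>0$ proves the lemma.
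\end{proof}

\begin{proposition}[Positivity of the Jacobian]\label{prop:positive}
If $\nu\ge\nu_*(\gamma)$, then $\det T>0$ for every admissible background.
\end{proposition}
\begin{proof}
If $\nu\ge\gamma$, then $\theta=0$ and $\J=\int u\psi\dd>0$. If $\nu<\gamma$, then
$\sigma>0$, and Lemmas~\ref{lem:signs} and~\ref{lem:hardy} give
\[
 \J\ge\int_0^{x_*}u\psi\dd
 +\Bigl(1-\frac{2\Gamma\theta}\nu\Bigr)\int_{x_*}^Lu\psi\dd .
\]
Thus $\J>0$ whenever $2\Gamma\theta\le\nu$. By \eqref{eq:theta}, this condition
reads $\nu\ge2\Gamma$ for $\nu\le1$, and $\nu\ge2\gamma/3$ for $1\le\nu\le\gamma$.

If $\gamma\le3/2$, then $\nu_*=2\Gamma$ and $2\gamma/3\le1$, so the condition holds
for all $\nu\in[\nu_*,\gamma)$. If $\gamma>3/2$, then $\nu_*=2\gamma/3>1$, with the
same conclusion. Now apply Proposition~\ref{prop:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Take two steady solutions with the same data, both with $\sigma>0$ in case (b).
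Their average is an admissible background. By Lemma~\ref{lem:difference}, the
difference $(\beta,\eps)$ of their fluxes lies in the kernel of $T$.
Proposition~\ref{prop:positive} gives $\beta=\eps=0$, so the two solutions solve the
same initial-value problem and coincide. For decelerating data, every steady
solution has $\sigma>0$ by Lemma~\ref{lem:stress}.

At $\lambda=0$, the first equation in \eqref{eq:ev} and the inflow condition give
$ur+\rho U=0$. The other two equations are then the linearized balances of momentum
and energy at fixed mass flux, and they integrate to \eqref{eq:linear} for some
$(\beta,\eps)$. Since $T$ is invertible, zero is not an eigenvalue.
\end{proof}

\section{The limiting profile and reversal of the sign}\label{sec:reversal}
Throughout this section
\[
 0<\nu<\min\{2\Gamma,1\},\qquad b=1,\qquad H=\tfrac12 .
\]
Thus $\theta=1$. Writing $F=\nu e'$, the steady equations become
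\begin{equation}\label{eq:cold}
 u'=p-\sigma,\qquad F=e-\frac{\sigma^2}2,\qquad \sigma=1-u .
\end{equation}
Their rest points $(u,e)$ with $u>0$ are the cold state $(1,0)$ and
\[
 S=\Bigl(\frac\Gamma{\Gamma+2},\frac2{(\Gamma+2)^2}\Bigr).
\]
At $S$ one has $p/u=\varrho=2/\Gamma$. By \eqref{eq:tangent}, the linearization
there has positive off-diagonal entries and determinant
$(1-2\gamma/\Gamma)/\nu<0$. Hence $S$ is a saddle. The components of its stable
eigenvector have opposite signs, and those of its unstable eigenvector have the
same sign.

\subsection{Two orbits through the saddle}
The first orbit is the strong-shock limit of Gilbarg's layer \cite{Gilbarg},
studied in \cite{HLZ,Hum}. We derive the facts that we need.

\begin{lemma}[The limiting profile]\label{lem:profile}
One branch of the stable manifold of $S$ runs from $(1,0)$ to $S$, with $u'<0$,
$F>0$, and $e,\sigma>0$. Along it,
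\[
 \frac{uF}{\sigma'}+2\nu e\to0\qquad\text{as }x\to-\infty .
\]
\end{lemma}
\begin{proof}
Take the branch on which $u'<0$ and $F>0$ near $S$. These inequalities say that
$\sigma^2/2<e<\sigma(1-\sigma)/\Gamma$, and they force $\sigma>0$. By
Lemma~\ref{lem:turning} they persist as $x$ decreases, as long as $\sigma>0$. The
orbit cannot leave through $\sigma=0$ in finite time, since it would then reach the
rest point $(1,0)$. It is bounded and monotone, so it tends to $(1,0)$.

Since $e$ is bounded,
\[
 e(x)=\frac1{2\nu}\int_0^\infty\exp(-t/\nu)\,\sigma(x+t)^2\,dt .
\]
Choose $\delta\in(0,1)$ with $1+\delta<1/\nu$, which is possible because $\nu<1$. We
have $0<\sigma<1$, and \eqref{eq:stress} gives $\sigma(x+t)\le\sigma(x)\exp(t)$.
Therefore $e\le C\sigma^{1+\delta}$. It follows that
$\sigma'=\sigma-\Gamma e/u=\sigma(1+o(1))$ as $x\to-\infty$, while
$0<F<e=o(\sigma)$.
\end{proof}

\begin{lemma}[The cold outflow layer]\label{lem:outflow}
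One branch of the unstable manifold of $S$ has $u'<0$ and $F<0$ as long as
$u,e>0$. On this part of the branch there is a point $P_1$ at which
\begin{equation}\label{eq:P1}
 \frac{uF}{u'}-2\nu e>0 .
\end{equation}
\end{lemma}
\begin{proof}
Take the branch on which $u'<0$ and $F<0$ near $S$. These signs persist by
Lemma~\ref{lem:turning}. Then $F=e-\sigma^2/2$ is negative and decreasing, so the
orbit reaches the boundary of the quadrant $u,e>0$ at a finite point $x_e$. Since
$u'<0$ gives $\Gamma e<u\sigma$, we have $e\to0$ as $x\to x_e$.

Suppose that also $u\to0$. Then $\sigma\to1$ and $F\to-1/2$, so
\[
 up'=\frac{\Gamma F}\nu+p(\sigma-p)\le\frac{\Gamma F}\nu+\frac{\sigma^2}4
 \longrightarrow\frac14-\frac\Gamma{2\nu}<0 ,
\]
where we used $\nu<2\Gamma$. Moreover $u'>-1$, so $u(x)\le x_e-x$. Hence
$p'\le-c/(x_e-x)$ near $x_e$ for some $c>0$. This forces $p\to-\infty$, a
contradiction.

Thus $u$ has a positive limit. It follows that $p\to0$ and that $uF/u'$ tends to the
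positive value of $u\sigma/2$ at $x_e$. Any point close enough to the end of the
orbit satisfies \eqref{eq:P1}.
\end{proof}

\subsection{A flow with negative Jacobian}
\begin{proposition}[Reversal of the sign]\label{prop:negative}
There are $L>0$ and a steady solution on $[0,L]$, with $u_1<u_0$, for which
$\det D\Phi<0$.
\end{proposition}
\begin{proof}
Fix $P_1$ as in Lemma~\ref{lem:outflow}. Let $P_0$ be a point of the limiting
profile, to be chosen at the end. Take initial points tending to $P_0$ from the side
of the stable manifold whose orbits leave $S$ along the outflow branch. Follow each
orbit until $u$ reaches its value at $P_1$. By the local phase portrait of a saddle,
this gives steady solutions on intervals $[0,L_n]$, with $L_n\to\infty$ and
$u(L_n)<u(0)$. Their orbits converge to the union of the arcs from $P_0$ to $S$ and
from $S$ to $P_1$, and their endpoints converge to $P_0$ and $P_1$.

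On the limiting arcs, $\varrho=(1-u)/u$ is positive and increasing, and it equals
$2/\Gamma$ at $S$. Hence there is $X>0$, depending on $P_0$ but not on $n$, such
that for large $n$
\begin{equation}\label{eq:rhobounds}
 0<\varrho\le\varrho(P_1)+1\quad\text{on }[0,L_n],\qquad
 \varrho\ge\frac3{2\Gamma}\quad\text{on }[X,L_n].
\end{equation}
Let $(\psi,\chi)$ be the adjoint solution of Lemma~\ref{lem:signs} for the $n$th
flow, and put $g=-\chi$. Since $\theta=1$,
\begin{equation}\label{eq:adjcold}
 \psi'=(\varrho-1)\psi-\varrho\chi,\qquad \nu\chi'=-\Gamma\psi-\chi .
\end{equation}
Normalize it by $\int_0^{x_*}\chi\dd=\int_{x_*}^{L_n}g\dd=1$. Below, $o(1)$ refers
to $n\to\infty$ with $P_0$ fixed.

\smallskip\noindent\emph{Step 1. Two identities.}
The pair $(U,E)=(u',e')$ solves \eqref{eq:linear} with $\beta=\eps=0$. The pair
$(U,E)=(u,2e)$ solves it with $\beta=b=1$ and $\eps=2H=1$, so that
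$\tilde\eps=0$. These two solutions come from translation and from scaling. By
\eqref{eq:pairing},
\begin{equation}\label{eq:KY}
 K:=uu'\psi+F\chi\ \text{ is constant},\qquad
 \J=Y(0)-Y(L_n),\quad\text{where }Y:=u^2\psi+2\nu e\chi .
\end{equation}

\smallskip\noindent\emph{Step 2. A uniform bound.}
Let $I\subset[0,L_n]$ be an interval of length one. Let $\zeta\ge0$ be a translate
of a fixed smooth function, supported in the interior of $I$, with
$\int\zeta\dd=1$. The second equation in \eqref{eq:adjcold} gives
\[
 \Gamma\int\zeta\psi\dd=\int(\nu\zeta'-\zeta)\chi\dd\le C .
\]
Since $\psi>0$, we have $\psi+|\chi|\le C$ at some point of $I$. Gronwall's
inequality and \eqref{eq:rhobounds} then give
\begin{equation}\label{eq:C1}
 \psi+|\chi|\le C_1\quad\text{on }[0,L_n],
\end{equation}
with $C_1$ independent of $n$ and of $P_0$. The orbits pass arbitrarily close to
$S$, where $u'=F=0$. Evaluating $K$ there shows that $K=o(1)$.

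\smallskip\noindent\emph{Step 3. The outlet.}
Put $Z=\psi+\nu g/\Gamma$. On $[\max\{X,x_*\},L_n]$, equations \eqref{eq:adjcold}
and \eqref{eq:rhobounds} give
\begin{equation}\label{eq:Z}
 Z'=\varrho\psi+\Bigl(\varrho-\frac1\Gamma\Bigr)g\ge\frac{3\psi+g}{2\Gamma}.
\end{equation}
The integral of $g$ over this interval is therefore at most $2\Gamma Z(L_n)$. If
$x_*<X$, then \eqref{eq:Z} also gives $Z'\ge cZ$ on $[X,L_n]$ for a fixed $c>0$.
By \eqref{eq:C1}, $Z(X)=o(1)$, so both $\psi(X)$ and $g(X)$ are $o(1)$. Gronwall's
inequality on the fixed interval $[0,X]$ gives $\int_{x_*}^Xg\dd=o(1)$. In either
case the normalization yields
\[
 Z(L_n)\ge\frac1{2\Gamma}-o(1).
\]
Since $K=o(1)$, at $x=L_n$ we have $\psi=Fg/(uu')+o(1)$. Hence, at that point,
\[
 Z=\Bigl(\frac F{uu'}+\frac\nu\Gamma\Bigr)g+o(1),\qquad
 Y=\Bigl(\frac{uF}{u'}-2\nu e\Bigr)g+o(1).
\]
Both coefficients have positive limits at $P_1$, the second by \eqref{eq:P1}. Thus
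$Y(L_n)\ge c_1-o(1)$, with $c_1>0$ independent of $P_0$.

\smallskip\noindent\emph{Step 4. The inlet.}
At $x=0$, the relations $K=o(1)$ and $\sigma'=-u'$ give
$\psi=F\chi/(u\sigma')+o(1)$. By \eqref{eq:C1},
\[
 Y(0)\le C_1\Bigl(\frac{uF}{\sigma'}+2\nu e\Bigr)\Big|_{P_0}+o(1).
\]
By Lemma~\ref{lem:profile}, we can fix $P_0$ so far upstream that the first term is
less than $c_1/2$. Then \eqref{eq:KY} gives $\J<0$ for large $n$, and
Proposition~\ref{prop:sign} completes the proof.
\end{proof}

\section{Multiplicity and instability}\label{sec:multi}
We first count solutions with sign. The next two lemmas hold for all
$\Gamma,\nu>0$.

\begin{lemma}[The degree]\label{lem:degree}
Fix $L,u_0,e_0>0$. Every point $(u_1,e_1)$ of $(0,u_0]\times(0,\infty)$ is a value of
$\Phi$. If it is a regular value, then it has finitely many preimages, and the signs
of $\det D\Phi$ at these preimages sum to one.
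\end{lemma}
\begin{proof}
Let $\mathcal C$ be the segment from $(u_0,e_0)$ to $(u_1,e_1)$. By
Lemma~\ref{lem:compact}, there is a bounded open set
$\Omega\supset\Phi^{-1}(\mathcal C)$ whose closure lies in $\mathcal O$. The Brouwer
degree of $\Phi$ on $\Omega$ is constant along $\mathcal C$.

By Lemmas~\ref{lem:stress} and~\ref{lem:turning}, the only steady solution with
$(u_1,e_1)=(u_0,e_0)$ is the constant one. For this solution $\sigma$ is a positive
constant, so $\int\sigma\chi\dd=0$ and $\J=\int u\psi\dd>0$. By
Proposition~\ref{prop:sign}, the degree equals one.
\end{proof}

\begin{lemma}[The stability index]\label{lem:index}
A steady solution with $\det D\Phi<0$ has a positive real eigenvalue.
\end{lemma}
\begin{proof}
Since $u>0$, the equations \eqref{eq:ev} form a regular first-order system for
$(r,U,E,U',E')$. Take the two solutions with $r=U=E=0$ at $x=0$ and with
$(U',E')(0)$ equal to $(1,0)$ and $(0,1)$. For real $\lambda$ and $0<s\le L$, let
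$D(\lambda,s)$ be the determinant of their values $(U,E)(s)$. This function is real
and continuous. It vanishes exactly when $\lambda$ is an eigenvalue of the problem
on $[0,s]$. For fixed $\lambda$, we have $D(\lambda,s)=s^2+O(s^3)$ as $s\to0$.

At $\lambda=0$ these solutions solve \eqref{eq:linear}, with
$(U',E')(0)=(-\beta,(u_0\beta-\eps)/\nu)$. This map of $(\beta,\eps)$ has
determinant $1/\nu$. Hence $D(0,L)=\nu\det D\Phi<0$.

Now let $(r,U,E)$ be a real eigenfunction on $[0,s]$. Multiply the three equations
in \eqref{eq:ev} by $r$, $U$, and $E$, integrate, and add. Integrate by parts in
$ur'r$, in the pressure term $\Gamma(er+\rho E)'U$, and in the two diffusion terms.
The only boundary term is $u(s)r(s)^2/2$, and it has the favorable sign. With norms
in $L^2(0,s)$, we obtain
\[
 \lambda\int_0^s(r^2+\rho U^2+\rho E^2)\dd+\|U'\|^2+\nu\|E'\|^2
 \le C\|(r,U,E)\|\bigl(\|(r,U,E)\|+\|(U',E')\|\bigr),
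\]
where $C$ is independent of $s$ and $\lambda$. By Young's inequality, a sufficiently
large $\Lambda>0$ is not an eigenvalue for any $s\in(0,L]$. Thus $D(\Lambda,s)$ never
vanishes. It is positive for small $s$, so $D(\Lambda,L)>0$. It follows that
$D(\cdot,L)$ has a zero in $(0,\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $L,u_0,e_0$ and the steady solution from Proposition~\ref{prop:negative}. Near
its flux constants, $\Phi$ is a local diffeomorphism with negative Jacobian, and its
values have $u_1<u_0$. By Sard's theorem, one of these values is a regular value of
$\Phi$. It has a preimage with negative Jacobian. By Lemma~\ref{lem:degree}, it has
at least two further preimages with positive Jacobian.

By the implicit function theorem, these three solutions persist, with the same
signs, under small changes of $(L,u_0,e_0,u_1,e_1)$. The one with negative Jacobian
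has a positive real eigenvalue by Lemma~\ref{lem:index}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Lemma~\ref{lem:degree} gives existence. For $\gamma\le3/2$, both $\nu_*(\gamma)$ and
$\min\{2(\gamma-1),1\}$ equal $2(\gamma-1)$. The conclusion follows from
Theorem~\ref{thm:unique}(b) and Theorem~\ref{thm:multi}.
\end{proof}

\end{document}
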